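# Minimax Sparse Estimation with Interactions of Any Order: Exact Risk without the Sparse Riesz Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study prediction in sparse linear regression with interactions under strong, weak or no heredity. Ye and Yang found the minimax rate for two-way interactions under the sparse Riesz condition. We strengthen their results in three ways. (i) For interactions of any order, we give an explicit price $\psi$ such that the largest minimax risk over designs is of order $\sigma^2\min(1,\psi/n)$, with absolute constants. Random designs attain this order even at sample sizes where no design satisfies the Riesz condition. (ii) In the sparse regime with a growing number of main effects, the minimax risk is $(1+o(1))\sigma^2(1-e^{-2\psi/n})$, whatever the sample size. This holds for random two-level covariates at any order, and for independent standardized covariates with bounded fourth moments at bounded order. No design has an asymptotically larger risk. (iii) For every design and bounded order, one estimator attains the minimax risk of that design up to a lower-order term, without knowing the heredity condition or the sparsity indices.

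**Keywords:** minimax risk, sparsity, heredity condition, higher-order interaction, adaptive estimation.

## 1. Introduction

Sparsity makes regression possible when covariates outnumber observations. For models with main effects only, the minimax prediction rate is well understood (Raskutti, Wainwright and Yu, 2011; Rigollet and Tsybakov, 2011; Verzelen, 2012). Sharp constants are known for orthogonal designs and for Gaussian designs with large samples (Donoho et al., 1992; Su and Candès, 2016).

Interactions greatly enlarge the set of candidate terms. Heredity conditions (Hamada and Wu, 1992; Chipman, 1996) reduce it again by admitting an interaction only together with some of its lower-order terms. It is natural to ask how much accuracy such a condition buys.

She, Wang and Jiang (2018) proved minimax lower bounds for hierarchical two-way models and matched them up to logarithmic factors. Abramovich and Grinshtein (2013) treated general constraints on the admissible models, also with a logarithmic gap in general. The closest work is Ye and Yang (2018). For $r_1$ main effects among $p$ covariates and $r_2$ two-way interactions, they obtained the rate

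$$\frac{\sigma^2}{n}\Big(r_1\log\frac{ep}{r_1}+r_2\log\frac{eK}{r_2}\Big),$$

where $K$ is the number of interactions that the heredity condition leaves eligible. They also constructed a rate-adaptive estimator.

Their lower bounds assume the sparse Riesz condition (SRC). As we show, SRC forces $n$ to be at least of the order of the price *without* heredity. It therefore excludes the sample sizes at which heredity makes an otherwise impossible problem solvable. Their results also concern order two only and leave the constants open. This paper addresses all three points.

Two borrowed ideas are central. Our least favorable prior is modeled on the sparse superposition codes of Joseph and Barron (2014), with exponentially decaying power and successive decoding. We pass from decoding to estimation through the identity of Guo, Shamai and Verdú (2005), as in the analysis of capacity-achieving codes by Peleg, Sanderovich and Shamai (2007). The additional work is to fit such a code inside a hierarchical class, with a loss that does not grow with the order, and to decode it when the columns are dependent products.

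Section 2 sets up the problem. Section 3 gives the minimax rate and Section 4 the exact risk. Section 5 compares the heredity conditions, and Section 6 treats adaptation. Proofs are in the Appendix.

## 2. Preliminaries

**Model Setup.** Let $\mathbf X$ be an $n\times p$ design with rows $x_1,\dots,x_n$, and let $1\le d\le p$. A *term* of order $j\le d$ is a set $A\subset\{1,\dots,p\}$ with $|A|=j$. Write $\chi_A(x)$ for the product of the coordinates of $x$ indexed by $A$. Let $\mathbf Z$ be the matrix with columns $(\chi_A(x_l))_{l\le n}$, and let $R_{\mathbf Z}$ be its rank. We observe

$$Y=\mu+\sigma g,\qquad \mu=\mathbf Z\beta,\qquad g\sim N(0,I_n),$$

with $\sigma$ known.

**Loss Function.** The loss is $\|\hat\mu-\mu\|^2/n$.

**Heredity Conditions.** A *model* is a set of terms. It satisfies *strong heredity* if it contains every nonempty subset of each of its terms. It satisfies *weak heredity* if it contains at least one main effect of each of its terms. *No heredity* imposes nothing.

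Fix one of these conditions and integers $1\le r_j\le\binom pj$. A model is *admissible* if it satisfies the condition and has at most $r_j$ terms of order $j$ for each $j$. For $d=2$ these are the classes of Ye and Yang.

**Minimax Risk.** Define

$$\mathcal M(\mathbf X)=\inf_{\hat\mu}\ \sup_{\operatorname{supp}\beta\text{ admissible}}\frac1nE\|\hat\mu-\mathbf Z\beta\|^2,\qquad \mathcal R(\mathbf X)=\frac{n\mathcal M(\mathbf X)}{\sigma^2}.$$

The design is held fixed in this definition, even when it was generated at random. Risk functions are lower semicontinuous by Fatou's lemma. We may therefore replace the class by its closure, the union of the column spaces of the admissible models. This set is a cone, so $\mathcal R$ does not depend on $\sigma$.

**The Price.** Put $m_0=p$, and let $m_j$ be the largest integer $m\le m_{j-1}$ with $\binom mj\le r_j$. Thus $m_j$ is the largest number of covariates whose full model of order $j$ respects the sparsity indices. Put $K_1=p$ and, for $j\ge2$,

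$$K_j=\begin{cases}\binom{m_{j-1}}{j}&\text{under strong heredity},\\[2pt] \binom pj-\binom{p-r_1}{j}&\text{under weak heredity},\\[2pt] \binom pj&\text{under no heredity}.\end{cases}$$

Finally, let

$$s_j=\min(r_j,K_j),\qquad s=\sum_{j\le d}s_j,\qquad \psi_j=s_j\log\frac{eK_j}{s_j},\qquad \psi=\sum_{j\le d}\psi_j,$$

with $\psi_j=0$ if $K_j=0$. Note that $\psi\ge s$. Unless stated otherwise, $c$ and $C$ denote positive absolute constants.

## 3. Minimax Rate of Convergence

### 3.1 Assumption

Let $Q$ be a distribution on $\mathbb R^p$, and let $\|\cdot\|_Q$ be the norm of $L_2(Q)$.

**Condition L($b$).** Every term of an admissible model has $0<\|\chi_A\|_Q<\infty$. For every $\beta$ supported on the union of two admissible models,

$$\Big\|\sum_A\beta_A\chi_A\Big\|_Q^2\ge b^2\sum_A\beta_A^2\|\chi_A\|_Q^2 .$$

SRC with constants $b_1,b_2$ implies L($b_1/b_2$) for the empirical distribution of the rows. If $Q$ has independent standardized coordinates, then L(1) holds for $Q$. This second statement does not involve $n$.

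### 3.2 Minimax Rate

**Theorem 3.1.** *The following hold for all $n,p,d,r_1,\dots,r_d$ and each heredity condition.*

1. *Every design satisfies $\mathcal M(\mathbf X)\le\sigma^2\min(R_{\mathbf Z},10\psi)/n$.*
2. *If the empirical distribution of the rows satisfies L($b$), then $\mathcal M(\mathbf X)\ge cb^2\sigma^2\psi/n$.*
3. *Let the rows be drawn independently from a distribution $Q$ that satisfies L($b$) and $E_Q\chi_A^4\le B(E_Q\chi_A^2)^2$ for all terms. Then, with probability at least $1-1/n-2e^{-c'n}$,*
$$\mathcal M(\mathbf X)\ge c'\sigma^2\min(1,\psi/n),$$
*where $c'>0$ depends only on $b$ and $B$.*

**Remark 1.** For $d=2$, parts 1 and 2 give the rates in Theorems 3.1, 4.1 and 4.2 of Ye and Yang, under a weaker assumption.

**Remark 2.** Independent random signs have $b=B=1$ at every order. Also, $\mathcal R\ge1$ for any nonzero design, which covers bounded $n$. Hence

$$\sup_{\mathbf X}\mathcal M(\mathbf X)\asymp\sigma^2\min(1,\psi/n)$$

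over the entire parameter range, with constants that do not depend on $d$.

## 4. Exact Minimax Risk

We first sharpen the upper bound.

**Theorem 4.1.** *For every nonzero design,*

$$\mathcal M(\mathbf X)\le\frac{\sigma^2}{n}\Big\{R_{\mathbf Z}\big(1-e^{-2\psi/R_{\mathbf Z}}\big)+s\Big(12+4\log\frac\psi s\Big)\Big\}.$$

Our main result is that ordinary random designs attain the leading term.

**Theorem 4.2.** *Consider any sequence of problems with $r_1\to\infty$ and $\psi/s\to\infty$. Let the rows of $\mathbf X$ be i.i.d. with independent coordinates, and assume one of the following.*

*(a) The coordinates are uniform on $\{-1,1\}$, and $d$ is arbitrary.*

*(b) The coordinates have mean $0$, variance $1$ and uniformly bounded fourth moments, and $d$ is bounded.*

*Then, under each heredity condition,*

$$\frac{\mathcal M(\mathbf X)}{\sigma^2(1-e^{-2\psi/n})}\longrightarrow1\quad\text{in probability}.$$

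*The same limit holds with $\mathcal M(\mathbf X)$ replaced by its supremum over all $n\times p$ designs.*

No relation between $n$ and the other parameters is required. The condition $\psi/s\to\infty$ extends the usual sparsity condition $p/r_1\to\infty$ for main effects.

**Remark 3.** Neither asymptotic hypothesis can be dropped.

- Suppose all terms are allowed and $s=o(n)$. Then $\psi=s$ and $\mathcal M\le\sigma^2s/n$, which is asymptotically half the value of the formula.
- Take a two-level design with strong heredity and $(r_1,r_2)=(2,1)$. There are at most $4^n$ distinct column spaces of models. Lemma 3 then gives $\mathcal M\le(15/16+o(1))\sigma^2$, whereas the formula tends to $\sigma^2$ when $\log p/n\to\infty$.

When either hypothesis fails, Theorem 3.1 still gives the rate, but we do not determine the constant. We also do not determine it for correlated covariates.

## 5. Comparisons and Insights

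### 5.1 Detailed Rates of Convergence

Suppose $r_1=\dots=r_d=r$ with $16^d\le r\le p$. Under strong heredity, the bounds $(m/j)^j\le\binom mj\le(em/j)^j$ give $m_j\asymp jr^{1/j}$ and $K_{j+1}\asymp r^{1+1/j}$. Therefore

$$\psi=r\log\frac pr+r\log r\sum_{j=1}^{d-1}\frac1j+O(rd).$$

The cost of the interactions grows only logarithmically with $d$.

Now fix $d$, and let $r=p^{\alpha+o(1)}\to\infty$ with $0\le\alpha<1$. The three prices compare as follows.

| Heredity | Limit of $\psi/(r\log p)$ |
|---|---|
| Strong | $1-\alpha+\alpha\sum_{j<d}1/j$ |
| Weak | $1-\alpha+\binom d2$ |
| None | $\binom{d+1}2-d\alpha$ |

### 5.2 Implications

1. *SRC excludes an important regime.* Let $d=2$. Since $\mathcal M\le\sigma^2$, Theorem 3.1(2) applied with no heredity shows that SRC forces $n\ge c(b_1/b_2)^2\psi_{\rm no}$. Take $r_1=\lceil\log p\rceil$, $r_2=\lceil r_1^{3/2}\rceil$ and $\log^2p\ll n\ll\log^{5/2}p$. No design then satisfies SRC with fixed constants. For the designs of Theorem 4.2, the risk is $(2+o(1))\sigma^2\log^2p/n$ under strong heredity, and it tends to $\sigma^2$ under the other two conditions.

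2. *Equal rates can conceal different risks.* For $d=2$ and $r_1=r_2=p^{o(1)}\to\infty$, the three rates agree. When $\psi=o(n)$, the three risks are asymptotically in the ratio $1:2:3$.

3. *The two prices add.* A rate depends only on the larger of the prices for main effects and interactions. The exact risk depends on their sum.

## 6. Adaptation to Heredity Conditions and Sparsity Indices

The adaptive estimator of Ye and Yang attains the order $\sigma^2\min(R_{\mathbf Z},\psi)/n$. For a particular design this may be far above the minimax risk. The next result competes with the minimax risk of the design at hand.

**Theorem 6.1.** *For every design there is an estimator $\hat\mu$, depending only on $(Y,\mathbf X,\sigma)$, such that for every heredity condition, every $d$ and all $r_1,\dots,r_d$,*

$$\sup_{\operatorname{supp}\beta\text{ admissible}}\frac1nE\|\hat\mu-\mathbf Z\beta\|^2\le\frac{\sigma^2}{n}\big(\mathcal R+C\sqrt{\mathcal RW}+CW\big).$$

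*Here $\mathcal R=\mathcal R(\mathbf X)$ refers to that class, and*

$$W=\log(2+\mathcal R)+\sum_{j\le d}\log\big(2+\min(r_j,2^d\mathcal R)\big).$$

For bounded $d$ we have $W=O(\log(2+\mathcal R))$. The maximal risk is then $(1+o(1))\mathcal M(\mathbf X)$ whenever $\mathcal R\to\infty$, with no assumption on the design or on sparsity.

**Remark 4.** The estimator aggregates nearly minimax estimators of the individual classes. We make no claim about its computational cost.

## Appendix A. Counting and Constructing Models

Throughout the Appendix, $\sigma=1$.

**Lemma 1.** *There are at most $e^{\psi+s}$ admissible models. Each has at most $2s$ terms, and one of them has exactly $s$ terms.*

*Proof.* A set of size $K_j$ has at most $e^{\psi_j}$ subsets of size at most $s_j$. Under weak or no heredity, the lemma follows by choosing the main effects first.

Consider strong heredity. By the definition of $m_j$,

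$$\binom{m_j}{j}\le s_j. \tag{A.1}$$

At each order $j$, take all $j$-subsets of $\{1,\dots,m_j\}$, and add $j$-subsets of $\{1,\dots,m_{j-1}\}$ until there are $s_j$ terms. This is an admissible model with $s$ terms.

For the upper bounds we use the theorem of Kruskal (1963) and Katona (1968) in the following form. If $m\ge j\ge i$, a family of at least $\binom mj$ sets of size $j$ covers at least $\binom mi$ sets of size $i$.

Fix $j\ge2$ and the terms of lower order. Let $E_j$ be the set of terms of order $j$ whose proper nonempty subsets are all present. Put $m=m_{j-1}+1$. We claim that $|E_j|\le\binom mj$.

This is clear if $m_{j-1}=p$. Otherwise, let $i\ge1$ be the first index with $m_i=m_{j-1}$. Then $m\le m_{i-1}$, so $\binom mi>r_i$. If $|E_j|>\binom mj$, apply the theorem with $\max(m,j)$ in place of $m$. It yields more than $r_i$ terms of order $i$ in the model, a contradiction.

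Pascal's rule and (A.1) now give $|E_j|\le K_j+s_{j-1}$. There are thus at most $e^{\psi_j}2^{s_{j-1}}$ choices at order $j$, each with at most $s_j+s_{j-1}$ terms. ∎

A *selection scheme* is a sequence of random terms $A_1,\dots,A_L$ with the following properties.

- Given the earlier terms, $A_a$ is uniform on a set $\mathcal A_a$ determined by them. We call $\mathcal A_a$ a *section*. Its size $e^{w_a}$ is nonrandom.
- The sections are always disjoint.
- The set $\{A_1,\dots,A_L\}$ always lies in an admissible model.

The entropy of the scheme is $H=\sum_aw_a$.

**Lemma 2.** *For each $\delta\in(0,1)$ there is a selection scheme with $L\le s$ and*

$$(1-\delta)\psi-C_\delta s\le H\le\psi,$$

*where $C_\delta$ depends only on $\delta$. If $r_1\to\infty$ and $\psi/s\to\infty$, then $\max_aw_a=o(\psi)$. If in addition $d$ is bounded, then*

$$\max_{i\le p}\sum_{a:\,i\in A_a}w_a=o_P(\psi). \tag{A.2}$$

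*Proof.* **Construction.** At order $j$ we specify a pool of $P_j$ terms and a number $h_j\le s_j$ of reserved terms. From the pool we form $s_j-h_j$ disjoint sections of size $M_j=\lfloor P_j/s_j\rfloor$, or none if $s_j=0$ or $M_j=0$. We always have $P_j\le K_j$. The entropy $H_j$ contributed by order $j$ satisfies $0\le H_j\le\psi_j$ and, when $P_j>0$,

$$H_j\ge(s_j-h_j)\log\frac{P_j}{2s_j}. \tag{A.3}$$

At order 1 the pool consists of all main effects, and $h_1=0$. Let $i_1,\dots,i_{s_1}$ be the selected covariates.

Under weak or no heredity, the pool at order $j$ consists of all $K_j$ eligible terms, and $h_j=0$. Then $H\ge\psi-s\log(2e)$.

Under strong heredity, put $m_{d+1}=s_{d+1}=0$, $u_1=m_1$ and

$$u_j=\max\big(m_{j+1},\lfloor\delta^{1/j}m_j\rfloor\big),\qquad 2\le j\le d.$$

Since $m_{j+1}\le u_j\le m_j$, the sets $V_j=\{i_1,\dots,i_{u_j}\}$ are decreasing. At order $j\ge2$, the pool consists of the $j$-subsets of $V_{j-1}$, and the reserved terms are the $j$-subsets of $V_j$. Thus $P_j=\binom{u_{j-1}}j$ and $h_j=\binom{u_j}j$. The reserved and selected terms together form an admissible model.

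**Entropy under strong heredity.** Fix $j\ge2$. Write $m=m_{j-1}$ and $x=\binom m{j-1}\le s_{j-1}$, so that $K_j\le xm/j$.

If $m<4j/\delta$, then $\psi_j\le K_j\le4s_{j-1}/\delta$. Such orders lose at most $4s/\delta$ in total.

Suppose $m\ge4j/\delta$, and put $u=u_{j-1}$. Since $u\ge\delta^{1/(j-1)}m-1$, we have $u-j\ge\delta m/2$ and $m-u\le1+m\log(1/\delta)/(j-1)$. Hence

$$\log\frac{K_j}{P_j}\le j\,\frac{m-u}{u-j}\le\frac12+\frac{4\log(1/\delta)}{\delta}.$$

Next, $h_j\le\delta s_j+y$, where $y=\binom{m_{j+1}}j\le s_j$. So (A.3) gives

$$H_j\ge(1-\delta)\psi_j-C_\delta s_j-y\log(eK_j/s_j). \tag{A.4}$$

It remains to bound the last term when $y>0$. From $x\ge(m/(j-1))^{j-1}$ we get $K_j\le x^{j/(j-1)}$. Also $\log y\le j\log(em_{j+1}/j)\le m_{j+1}$, and

$$ym_{j+1}=jy+(j+1)\binom{m_{j+1}}{j+1}\le js_j+(j+1)s_{j+1}.$$

Using $s_j\ge y$ and $\log t\le t/e$, we obtain

$$y\log\frac{eK_j}{s_j}\le y+\frac{j}{j-1}\,y\log\frac xy+\frac{y\log y}{j-1}\le s_{j-1}+3s_j+3s_{j+1}.$$

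Summing (A.4) over $j$ proves the entropy bound.

**Size of the sections.** Since $\psi\ge r_1\log(ep/r_1)$ and $r_1\to\infty$, we have $\log p=o(\psi)$. In all three cases $K_j\le pK_{j-1}$, and $\psi_j\ge\log K_j$ whenever $K_j\ge1$.

Fix an integer $t$. If $j\le t$, then $\log K_j\le t\log p$. If $j>t$, summing over the orders $j-t+1,\dots,j$ gives $\psi\ge t(\log K_j-t\log p)$. Therefore $\max_aw_a\le\psi/t+t\log p$ for every $t$, and $\max_aw_a=o(\psi)$.

**Proof of (A.2).** Main effects contribute at most $\log p$ to each sum. Condition on them, and let $\omega_i$ be the contribution of the remaining selections, which are now independent.

A given covariate belongs to at most a fraction $j/\nu_j$ of the pool at order $j$. Here $\nu_j=u_{j-1}$ under strong heredity, and $\nu_j=r_1$ otherwise. For weak heredity this follows from the double count $jK_j\ge r_1\binom{p-1}{j-1}$. Consequently

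$$E\omega_i\le\sum_{j\ge2:\,M_j\ge1}\frac{2js_j\log M_j}{\nu_j}.$$

Under strong heredity $\log M_j\le ju_{j-1}$, so the sum is at most $2d^2s$. In the other cases it is at most $2d\psi/r_1$. Both bounds are $o(\psi)$. By independence,

$$E\max_i\omega_i^2\le\sum_iE\omega_i^2\le\big(\max_iE\omega_i+\max_aw_a\big)\sum_iE\omega_i\le o(\psi)\,dH=o(\psi^2).\qquad∎$$

## Appendix B. Proof of the Upper Bounds

Write $I$ for mutual information and $\operatorname{Ent}$ for Shannon entropy. We use four known facts.

**(F1)** For a union of $N$ subspaces of dimension at most $k$, the minimax value of $E\|\hat\mu-\mu\|^2$ is at most $k+4\log N$ (Leung and Barron, 2006).

**(F2)** In the Gaussian mean problem with squared loss, the minimax risk is the supremum of the Bayes risks of finitely supported priors (Le Cam, 1986, Chapter 2).

**(F3)** If $U$ lies in a subspace of dimension at most $k$, then $2I(U;U+g)\le k\log(1+\operatorname{tr}\operatorname{Cov}(U)/k)$. This is the Gaussian capacity bound.

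**(F4)** For bounded $U\in\mathbb R^n$,
$$E\|U-E(U\mid U+g)\|^2\le n\big(1-e^{-2I(U;U+g)/n}\big).$$
Indeed, by the identity of Brown (1971), the left side is $n-J$, where $J$ is the trace of the Fisher information of $U+g$. The entropy power of $U+g$ is $e^{2I(U;U+g)/n}$. The inequality of Stam (1959) says that its product with $J$ is at least $n$.

**Lemma 3.** *Consider a union of at most $e^G$ subspaces of $\mathbb R^n$, each of dimension at most $k$, where $1\le k\le G$. Its minimax value of $E\|\hat\mu-\mu\|^2$ is at most $5G$, and also at most*

$$n(1-e^{-2G/n})+k\big(5+2\log(G/k)\big).$$

*Proof.* The first bound is (F1). For the second, take a finitely supported prior with Bayes risk $\rho$, and put $t=k/(5G)$.

Observing $Y$ is equivalent to observing $Y_1=\sqrt t\,\mu+g_1$ and $Y_2=\sqrt{1-t}\,\mu+g_2$, with independent noises. By (F1) and scaling, $\mu$ can be estimated from $Y_1$ with risk at most $5G/t$. Let $\iota=\iota(\mu)$ index a subspace containing $\mu$. Conditioning on $(Y_1,\iota)$ and using (F3) and Jensen's inequality, we get

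$$I(\mu;Y_2\mid Y_1)\le\operatorname{Ent}(\iota)+I(\mu;Y_2\mid Y_1,\iota)\le G+\frac k2\log\Big(1+\frac{25G^2}{k^2}\Big).$$

Now apply (F4) conditionally on $Y_1$. The function $x\mapsto n(1-e^{-2x/n})$ is increasing, concave and 2-Lipschitz on $[0,\infty)$. Hence

$$(1-t)\rho\le n(1-e^{-2G/n})+k\log(26G^2/k^2).$$

Since $t\rho\le5tG=k$, the result follows from (F2). ∎

*Proof of Theorems 3.1(1) and 4.1.* Projecting $Y$ onto the column space of $\mathbf Z$ replaces $n$ by $R_{\mathbf Z}$ and shows that $\mathcal R\le R_{\mathbf Z}$. By Lemma 1, we may apply Lemma 3 with $G=\psi+s\le2\psi$ and $k=2s$. Replacing $G$ by $\psi$ in the exponential costs at most $2s$. ∎

## Appendix C. Proof of the Lower Bounds in Theorem 3.1

**Lemma 4.** *There is a random unit vector $\theta$, supported within an admissible model, with the following properties. Given the absolute values of its coordinates, their signs are independent and uniform. Every set of its values with probability at least $3/4$ contains at least $e^{c_0\psi}$ points at mutual distance at least $1/2$, where $c_0>0$ is absolute.*

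*Proof.* By considering a maximal separated subset, it suffices to show that

$$P(\|\theta-\theta'\|<1/2)\le\tfrac34e^{-c_0\psi}$$

for every possible value $\theta'$. Take the scheme of Lemma 2 with $\delta=1/2$. For a large absolute constant $C_0$, the inequality $\psi\ge C_0s$ implies $H\ge\psi/4\ge4s$.

Suppose $\psi\ge C_0s$. Give $A_a$ the coefficient $\pm\sqrt{w_a/H}$ with a random sign. Let $J$ be the support of $\theta'$, so that $|J|\le s$. We have

$$E\big(e^{w_a1\{A_a\in J\}}\mid A_1,\dots,A_{a-1}\big)\le1+|J\cap\mathcal A_a|\le2^{|J\cap\mathcal A_a|}.$$

Thus the products of the ratios $e^{w_a1\{A_a\in J\}}/2^{|J\cap\mathcal A_a|}$ form a supermartingale. Since the sections are disjoint, $E\exp(\sum_aw_a1\{A_a\in J\})\le2^s$. The event $\|\theta-\theta'\|<1/2$ forces this sum to exceed $3H/4$. Its probability is therefore at most $2^se^{-3H/4}\le e^{-H/2}\le\frac34e^{-\psi/16}$.

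Suppose $\psi<C_0s$. Put independent coefficients $\pm s^{-1/2}$ on a model with $s$ terms. The event requires $\langle\theta,\theta'\rangle>7/8$. By Hoeffding's inequality its probability is at most $e^{-49s/128}\le\frac34e^{-s/11}$. ∎

We use Fano's inequality in the following form. Suppose the class contains $M\ge2$ mean vectors with mutual distances at least $\Delta$ and average squared norm at most $\Lambda$. Rescale them so that $\Lambda=(\log M)/5$. The mutual information under the uniform prior is then at most $(\log M)/10$, so every test errs with probability at least $1/4$. Hence

$$\mathcal R\ge\frac{\Delta^2\log M}{80\Lambda}. \tag{C.1}$$

*Proof of part 2.* Rescale the columns to have unit Euclidean norm, which does not change the class. The random signs give $E\|\mathbf Z\theta\|^2=1$. Apply Lemma 4 to the set $\{\|\mathbf Z\theta\|^2\le4\}$. Then use (C.1) with $\Delta=b/2$ and $\Lambda=4$. ∎

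*Proof of part 3.* Rescale the terms so that $\|\chi_A\|_Q=1$, and write $f_\theta=\sum_A\theta_A\chi_A$. Averaging over the signs gives

$$E\,E_Qf_\theta^4\le3E\,E_Q\Big(\sum_A\theta_A^2\chi_A^2\Big)^2\le3B.$$

Apply Lemma 4 to the set $\{E_Qf_\theta^4\le12B\}$. Keep $M=\lceil e^{c_1\min(n,\psi)}\rceil$ of the points, where $c_1\le c_0$ is chosen below.

For two distinct points, $U=(f_\theta-f_{\theta'})^2$ satisfies $E_QU\ge b^2/4$ and $E_QU^2\le192B$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ and Chernoff's method give

$$P\Big(\frac1n\sum_lU(x_l)\le\frac12E_QU\Big)\le\exp\Big(-\frac{n(E_QU)^2}{8E_QU^2}\Big)\le e^{-c_2n},$$

where $c_2=cb^4/B$. Take $c_1=\min(c_0,c_2/4)$. With probability at least $1-2e^{-c_2n/2}$, all $M$ mean vectors have squared mutual distances at least $nb^2/8$.

The average of the $M$ functions $f_\theta^2$ has second moment at most $12B$. By Chebyshev's inequality, with probability at least $1-1/n$, the mean vectors have average squared norm at most $2n\sqrt{12B}$. Now apply (C.1). ∎

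## Appendix D. Proof of Theorem 4.2

Passing to subsequences, assume that $\psi/n\to\tau\in[0,\infty]$. Theorem 4.1 for finite $\tau$, and the bound $\mathcal R\le n$ for $\tau=\infty$, give

$$\sup_{\mathbf X}\mathcal R(\mathbf X)\le(1+o(1))\,n(1-e^{-2\psi/n}).$$

It therefore suffices to prove the matching lower bound for $E\mathcal R(\mathbf X)$. In Steps 1–5 we assume $\tau<\infty$, so that $n\to\infty$.

**Step 1: the prior.** Fix $\eta\in(0,1)$, and take the scheme of Lemma 2 with $\delta=\eta$. Let $\varepsilon_a$ be independent random signs. Put

$$\kappa=\big((1+\eta)^3+4\eta\big)^2,\qquad v_a=\exp\Big(\frac{2\kappa}{n}\sum_{a'\ge a}w_{a'}\Big),\qquad v_{L+1}=1,$$

$$\theta_a=\varepsilon_a\sqrt{v_a-v_{a+1}},\qquad f_a=\sum_{a'\ge a}\theta_{a'}\chi_{A_{a'}}.$$

The prior is the law of $\mu=(f_1(x_l))_{l\le n}$. Write $\Theta=(A_a,\varepsilon_a)_{a\le L}$, which is independent of $\mathbf X$.

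In this appendix, norms of functions are $L_2$ norms over one row and its noise, with $\Theta$ fixed. The terms are orthonormal, so $\|f_a\|^2=v_a-1$. The total power $\Pi=v_1-1$ is bounded and satisfies $n\Pi=O(\psi)$.

Put $c_a=\sqrt{2v_aw_a/n}$. Since $\max_aw_a=o(n)$, uniformly in $a$,

$$c_a\to0,\qquad|\theta_a|=(1+o(1))\sqrt\kappa\,c_a. \tag{D.1}$$

Group the indices $a$ by the value of $\lfloor\log v_a/\log(1+\eta)\rfloor$. This gives consecutive blocks, whose number is bounded by some $q=q(\eta,\tau)$. If $a_0$ is the first index in the block of $a$, then $v_{a_0}\le(1+\eta)v_a$.

**Step 2: the statistics.** Let $T\ge1$ be a large constant. For a coordinate $\xi$ of the row, put

$$\bar\xi=\xi\,1\{|\xi|\le T\},\qquad\tilde\xi=(\bar\xi-E\bar\xi)/E\bar\xi^2 .$$

Let $\tilde\chi_A$ be the product of these modified coordinates over $A$. In case (a), $\tilde\chi_A=\chi_A$.

Since $E\tilde\xi=0$ and $E\tilde\xi\xi=1$, the functions $\tilde\chi_A$ are orthogonal, and $E\tilde\chi_A\chi_{A'}=1\{A=A'\}$. In case (b), the fourth moment bound makes $E\bar\xi^2$ uniformly close to 1 for large $T$. So in both cases, for large $T$, we have $\|\tilde\chi_A\|^2\le1+\eta$ and $|\tilde\chi_A|\le\Gamma$ for a constant $\Gamma$.

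Let $[z]_T$ denote $z$ clipped to $[-T,T]$. For $A\in\mathcal A_a$, define

$$S_A=\frac1n\sum_{l\le n}\tilde\chi_A(x_l)\,\big[f_{a_0}(x_l)+g_l\big]_T .$$

This can be computed from $(\mathbf X,Y)$ and $(A_{a'},\varepsilon_{a'})_{a'<a}$, by subtracting the earlier blocks from $Y$. Given $\Theta$, it is an average of bounded i.i.d. variables.

**Step 3: bias and variance.** Put $D(z)=z-E[z+g_1]_T$. Then $D(0)=0$ and $0\le D'(z)=P(|z+g_1|>T)\le\sqrt{1+z^2}/T$. Hence $D(z)^2\le(z^2+z^4)/T^2$. Because the sections are disjoint,

$$E(S_A\mid\Theta)=\theta_a1\{A=A_a\}-\gamma_A,\qquad\gamma_A=E\big(\tilde\chi_AD(f_{a_0})\mid\Theta\big).$$

In both cases $B=\max_AE\chi_A^4$ is bounded. As in Appendix C, averaging over the signs gives $Ef_{a_0}^4\le3B\Pi^2$. Bessel's inequality, applied within each block, yields

$$E\sum_a\sum_{A\in\mathcal A_a}\gamma_A^2\le\frac{2q(\Pi+3B\Pi^2)}{T^2}.$$

Call section $a$ *biased* if $|\gamma_A|>\eta c_a$ for some $A\in\mathcal A_a$. Since $c_a^2\ge2w_a/n$ and $n\Pi=O(\psi)$, we can fix $T$ so large that

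$$\sum_aw_aP(a\text{ is biased})\le\frac{n}{2\eta^2}\,E\sum_a\sum_{A\in\mathcal A_a}\gamma_A^2\le\eta\psi. \tag{D.2}$$

The conditional variance of a summand of $S_A$ is at most $\|\tilde\chi_A(f_{a_0}+g_1)\|^2$. In case (a) this equals $v_{a_0}$.

In case (b), write $f_{a_0}=f'+f''$, where $f''$ collects the terms that meet $A$. Then $f'+g_1$ is independent of $\tilde\chi_A$. Also $\theta_a^2\le2\kappa v_1w_a/n$, so (A.2) gives $\|f''\|=o_P(1)$ uniformly in $a$ and $A$. Consequently

$$\|\tilde\chi_A(f_{a_0}+g_1)\|\le\sqrt{(1+\eta)v_{a_0}}+\Gamma\|f''\|\le(1+\eta)\sqrt{v_a}+o_P(1).$$

In either case there is an event $\mathcal E$, determined by $\Theta$ and of probability tending to 1, on which all these variances are at most $(1+\eta)^3v_a$. Bernstein's inequality and (D.1) show that, on $\mathcal E$ and for large $n$,

$$P\big(|S_A-E(S_A\mid\Theta)|\ge\lambda c_a\mid\Theta\big)\le2\exp\Big(-\frac{\lambda^2w_a}{(1+\eta)^4}\Big),\qquad0<\lambda\le8. \tag{D.3}$$

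**Step 4: decoding.** Estimate $A_a$ by the unique $A\in\mathcal A_a$ with $|S_A|\ge((1+\eta)^3+\eta)c_a$. Make an arbitrary choice if there is no unique such term.

Suppose $\mathcal E$ holds and section $a$ is not biased. By (D.3) with $\lambda=(1+\eta)^3$ and a union bound, some wrong term passes the threshold with probability at most $2e^{-2\eta w_a}$. By (D.1) and (D.3) with $\lambda=\eta$, the true term fails with probability at most $2e^{-\eta^2w_a/16}$.

Both bounds tend to zero uniformly over the sections with $w_a\ge\sqrt{\psi/s}$. The other sections have total weight at most $\sqrt{\psi s}=o(\psi)$.

Apply the chain rule for entropy, and then Fano's inequality in each section given the true earlier selections and signs. With (D.2), this gives

$$\operatorname{Ent}(\Theta\mid\mathbf X,Y)\le2L\log2+\eta\psi+o(\psi).$$

Since $L\le s=o(\psi)$ and $\operatorname{Ent}(\Theta)\ge H\ge(1-\eta-o(1))\psi$, for large $n$ we have

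$$I(\mu;Y\mid\mathbf X)\ge(1-3\eta)\psi. \tag{D.4}$$

**Step 5: from information to risk.** For a fixed design, let $I_{\mathbf X}(t)=I(\mu;\sqrt t\,\mu+g)$. Guo, Shamai and Verdú (2005) proved that $2I_{\mathbf X}'(t)$ equals the Bayes risk of estimating $\mu$ from $\sqrt t\,\mu+g$. The class is a cone, so this Bayes risk is at most $\mathcal R(\mathbf X)/t$. Integrating, for $0<t<1$,

$$\mathcal R(\mathbf X)\log(1/t)\ge2I_{\mathbf X}(1)-2I_{\mathbf X}(t).$$

By (F3) and Jensen's inequality, $2EI_{\mathbf X}(t)\le n\log(1+t\Pi)$. Combining this with (D.4) and $H\le\psi$, we obtain

$$E\mathcal R(\mathbf X)\ge\frac{2(1-3\eta)\psi-n\log\big(1+t(e^{2\kappa\psi/n}-1)\big)}{\log(1/t)}.$$

Divide by $\psi$, let $n\to\infty$, and then let $\eta\to0$, so that $\kappa\to1$. For $\tau>0$ this gives

$$\liminf\frac{E\mathcal R(\mathbf X)}{\psi}\ge\frac{2\tau-\log(1+t(e^{2\tau}-1))}{\tau\log(1/t)}.$$

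The right side tends to $(1-e^{-2\tau})/\tau$ as $t\uparrow1$. For $\tau=0$, the lower bound is $2(1-t)/\log(1/t)$, which tends to 2. These are the required limits.

**Step 6: the case $\tau=\infty$.** Fix $\tau'\in(0,\infty)$. Stack $\nu=\lceil\psi/(\tau'n)\rceil$ independent copies of $\mathbf X$ to form a design $\mathbf X'$. Estimating each block of the mean from its own observations shows that $E\mathcal R(\mathbf X')\le\nu E\mathcal R(\mathbf X)$.

Since $\psi/(\nu n)\to\tau'$, the finite case applied to $\mathbf X'$ gives $\liminf E\mathcal R(\mathbf X)/n\ge1-e^{-2\tau'}$. Let $\tau'\to\infty$. ∎

## Appendix E. Proof of Theorem 6.1

We use the following inequality for exponential weights (Leung and Barron, 2006; Dalalyan and Tsybakov, 2008). Given an observation from $N(\mu,vI_n)$, fixed vectors $\mu_k$ and positive weights $\pi_k$ with sum at most 1, there is an estimator with risk at most

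$$\min_k\{\|\mu_k-\mu\|^2+4v\log(1/\pi_k)\}.$$

We apply it repeatedly to independent parts of the data. Creating such parts by adding noise goes back to Nemirovski (2000).

Index the finitely many classes by $k$, and write $\mathcal R_k$ for their normalized minimax risks. Give the class with indices $r_1,\dots,r_d$ the weight

$$\pi_k=\frac{2^{-d}}3\prod_{j\le d}\frac1{r_j(r_j+1)}.$$

These weights sum to at most 1.

**Reducing the indices.** Let $D$ be the largest dimension of the column space of an admissible model in the given class. The minimax risk of a subspace is its dimension, so $D\le\mathcal R$.

Each such column space is spanned by at most $D$ terms of the model. Add those of their subsets that belong to the model. The result is an admissible model with the same span and at most $2^dD$ terms. Replacing each $r_j$ by $\max\{1,\min(r_j,2^dD)\}$ therefore leaves the closed class unchanged. We may thus assume that $\log(1/\pi_k)\le CW$.

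**The estimator.** Using an independent Brownian bridge, generate from $Y$ a process $U_t=t\mu+B_t$ on $[0,1]$ with $U_1=Y$, where $B$ is a standard Brownian motion. Put $t_i=1-2^{-i}$. By scaling, there is an estimator $\hat\mu_{k,i}$ based on $U_{t_i}$ whose risk over class $k$ is at most $\mathcal R_k/t_i+1$.

Start with $\tilde\mu_1=0$. For $i=1,\dots,n$, form $\tilde\mu_{i+1}$ by aggregating $\tilde\mu_i$, with weight $1-4^{-i}$, and all the $\hat\mu_{k,i}$, with weights $4^{-i}\pi_k$. For this step use the observation

$$2^{i+1}(U_{t_{i+1}}-U_{t_i})\sim N(\mu,2^{i+1}I_n),$$

which is independent of the estimators being aggregated.

Step $i$ increases the risk of the current aggregate by at most $-2^{i+3}\log(1-4^{-i})$. These amounts sum to less than 11. Hence, for $\mu$ in class $k$ and every $i\le n$,

$$E\|\tilde\mu_{n+1}-\mu\|^2\le(1+2^{1-i})\mathcal R_k+12+2^{i+3}\log(4^i/\pi_k).$$

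Choose the smallest $i\ge1$ with $4^i\ge\mathcal R_k/W$. Then $i\le n$, because $\mathcal R_k\le n$ and $W\ge1$. Also $4^i\le4(1+\mathcal R_k/W)$ and $\log4^i\le CW$. The risk is therefore at most $\mathcal R_k+C\sqrt{\mathcal R_kW}+CW$.

Finally, $\hat\mu=E(\tilde\mu_{n+1}\mid Y)$ is nonrandomized and has no larger risk. ∎
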